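\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}

\title[A short proof of decoupled singular value estimates]{A short proof of decoupled singular value estimates for random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be a random symmetric matrix with i.i.d.\ subgaussian entries on and above the diagonal. For $d$ locations $\lambda_1,\dots,\lambda_d$ in the bulk at mutual distance at least $\Delta n^{-1/2}$, we prove
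\[
\P\big(\sigma_{\min}(A_n-\lambda_l)\le\delta_l n^{-1/2},\ l=1,\dots,d\big)\le C\delta_1\cdots\delta_d+2e^{-cn}.
\]
The case $d=2$ contains Han's two-point estimates, and the case $d=1$ contains the least singular value theorem of Campos, Jenssen, Michelen and Sahasrabudhe. Neither result is used in the proof. We replace the conditioned inverse Littlewood--Offord theory of those works by a pigeonhole argument on three blocks of coordinates, and we need no bootstrapping. Apart from standard inequalities, the only input is the local semicircle law.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a subgaussian random variable of mean $0$ and variance $1$, and let $A_n$ be the $n\times n$ symmetric matrix whose entries on and above the diagonal are independent copies of $\zeta$. Its eigenvalues fill out the interval $[-2\sqrt n,2\sqrt n]$, with spacing of order $n^{-1/2}$ in the bulk. This paper concerns the probability that several prescribed points are all very close to the spectrum.

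One motivation is a question of Vu \cite[Conjecture 8.5]{Vu}: for $\pm1$ entries, are the singular values of $A_n$ distinct with probability $1-o(1)$? To answer it one has to exclude a pair of eigenvalues $x,-x$, and so to control two locations at once.

For one location, following work of Costello, Tao and Vu \cite{CTV}, Vershynin \cite{Ver14} and others, Campos, Jenssen, Michelen and Sahasrabudhe proved that $A_n$ is singular with exponentially small probability \cite{CJMS25}, and then that
\begin{equation}\label{eq:one}
\P\big(\sigma_{\min}(A_n)\le\delta n^{-1/2}\big)\le C\delta+e^{-cn}
\end{equation}
for all $\delta\ge0$ \cite{CJMS24}. Liang, Yu and Yu \cite{LYY} recently gave another proof of the singularity bound, and the sharp exponential rate for signs is the subject of the preprint \cite{OAI}. These two papers deal with exact singularity rather than with small singular values.

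The two-location problem was treated by Han \cite{Han25}, after an earlier preprint \cite{Han24} for a restricted class of entry laws. The main theorem of \cite{Han25} gives the bound $C\delta_1\delta_2+2e^{-cn}$ for two bulk locations at distance at least $\Delta n^{1/2}$, under a log-Sobolev assumption on $\zeta$. A second theorem there allows any subgaussian $\zeta$ and distance $\Delta n^{\sigma-1/2}$, $\sigma\in(0,1]$, with error term $2e^{-cn^{\sigma/2}}$. The proofs use several of the main results of \cite{CJMS24,CJMS25} and extend the machinery of those papers to pairs of vectors. We give a short proof of a statement that includes both theorems.

\begin{theorem}\label{thm:main}
Fix an integer $d\ge1$ and $\kappa,\Delta>0$. There are $C,c>0$, depending only on $d,\kappa,\Delta$ and the law of $\zeta$, such that the following holds. Let $\lambda_1,\dots,\lambda_d\in[-(2-\kappa)\sqrt n,(2-\kappa)\sqrt n]$ satisfy $|\lambda_l-\lambda_{l'}|\ge\Delta n^{-1/2}$ for $l\ne l'$. Then for all $\delta_1,\dots,\delta_d\ge0$,
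\begin{equation}\label{eq:main}
\P\big(\sigma_{\min}(A_n-\lambda_l)\le\delta_l n^{-1/2}\text{ for }l=1,\dots,d\big)\le C\delta_1\cdots\delta_d+2e^{-cn}.
\end{equation}
\end{theorem}

\begin{remark}
No log-Sobolev assumption is made, and the error term remains $e^{-cn}$ down to separations of the order of the eigenvalue spacing. The case $d\ge3$ was left open in \cite{Han25}. We allow it because the argument is the same for every $d$. As in \cite{Han25}, the spectral edges are not covered.
\end{remark}

The covering argument of \cite{Han25} then gives the following.

\begin{corollary}\label{cor:vu}
Fix $\kappa,\Delta>0$. For every $\eps\ge0$, the probability that $A_n$ has eigenvalues $x\in[\Delta n^{-1/2},(2-\kappa)\sqrt n]$ and $x'$ with $|x+x'|\le\eps n^{-3/2}$ is at most $C\eps+2e^{-cn}$.
\end{corollary}

\subsection{The method and the plan of the paper}
Like \cite{Ver14,CJMS24,Han25}, we remove one column of the matrix and estimate the characteristic function of a quadratic form by the decoupling method of \cite{CTV,Ver14}. This requires knowing that certain vectors built from resolvents have no arithmetic structure. We simplify both halves of this scheme.

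\begin{enumerate}
\item \emph{Arithmetic structure.} We keep the stratification by scale of Rudelson and Vershynin \cite{RV08} and the inversion of randomness of Tikhomirov \cite{Tik} and Livshyts, Tikhomirov and Vershynin \cite{LTV}. From \cite{CJMS25} we take the idea of passing to a lazy rectangular block that acts together with its transpose; this device also appears in \cite{LYY}. The block must have nearly full rank even after conditioning on a small ball event. In \cite{CJMS24,CJMS25,Han25} this rests on a difficult approximate negative correlation theorem. We observe that such an inequality has a very short proof if the vectors are unstructured on each of \emph{three} disjoint sets of coordinates (Lemma \ref{lem:three}), and that this hypothesis can be arranged at no cost. A single first moment computation then replaces the threshold functions, nets and second moment estimates. We work with an orthonormal basis of a whole subspace, so the angles between the vectors play no role.

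\item \emph{The product bound.} As in \cite{Han25}, we remove a coordinate on which all the relevant eigenvectors are large. As in the Wegner estimate of \cite{ESY}, we then evaluate the resolvent slightly off the real axis. This gives a small ball event with \emph{deterministic} radii (Lemma \ref{lem:reduce}). The bootstrapping, exponential tilting and removal of logarithms in \cite{CJMS24,Han25} serve to handle a random radius, and so they are not needed.
\end{enumerate}

Section \ref{sec:quasi} states two quasi-randomness properties and disposes of compressible vectors. Section \ref{sec:verify} proves these properties. Section \ref{sec:reduce} reduces the theorem to a Fourier integral, which is estimated in Section \ref{sec:finish}.

\subsection{Notation and quoted results}
Throughout, $H=n^{-1/2}A_n$, and $N_I$ is the number of eigenvalues of $H$ in an interval $I$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The rows of a matrix $V$ are denoted $V_i$. For $S\subset[n]$, the restrictions of a vector $v$ and a matrix $V$ to the rows in $S$ are $v_S$ and $V_S$; we pad $v_S$ with zeros when convenient.

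The positive constants $C,c$ may change from line to line. They depend only on the law of $\zeta$ and the fixed parameters $d,D,\kappa,\Delta,\nu$. We assume that $\kappa,\Delta<1$ and that $n$ is large. This is harmless, since $\min(1,Ce^{-cn})\le2e^{-c'n}$ for a suitable $c'>0$.

Besides Cauchy interlacing and the bounded differences inequality, we use four known results. First, there is $K_0\ge3$ with $\P(\|H\|>K_0)\le4e^{-n}$ \cite[Corollary 4.4.8]{Ver18}. Second, if $Z$ has i.i.d.\ subgaussian coordinates of mean $0$ and variance $1$ and $M$ is a fixed matrix, then the Hanson--Wright inequality \cite[Theorem 2.1]{RV13} gives
\begin{equation}\label{eq:HW}
\P\big(\big|\|MZ\|-\|M\|_{\HS}\big|>t\big)\le2\exp(-ct^2/\|M\|^2),\qquad t\ge0,
\end{equation}
where $c$ depends only on the law of the coordinates. Third, Esseen's inequality \cite{Ess} says that for any random vector $Z\in\R^d$, any $b\in\R^d$ and any $\delta_l>0$,
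\begin{equation}\label{eq:esseen}
\P\big(|Z_l-b_l|\le\delta_l\text{ for all }l\big)\le C\delta_1\cdots\delta_d\int_{\{|\theta_l|\le1/\delta_l\ \forall l\}}\big|\E e^{\ii\langle\theta,Z\rangle}\big|\,d\theta .
\end{equation}
The fourth is the local semicircle law of Erd\H os, Schlein and Yau \cite{ESY}, which is also an input to \cite{CJMS24,Han25}.

\begin{theorem}[{\cite[Theorem 1.11]{Erd}}]\label{thm:local}
Fix $\kappa>0$ and let $\rho_{sc}(E)=\frac1{2\pi}\sqrt{4-E^2}$. For every sufficiently small $\delta>0$ there is $K_\delta$ such that, if $I$ is an interval with centre $E\in[-2+\kappa,2-\kappa]$ and length $\eta\in[K_\delta/n,1/K_\delta]$, then
\[
\P\Big(\Big|\frac{N_I}{n\eta}-\rho_{sc}(E)\Big|\ge\delta\Big)\le Ce^{-c\delta^2\sqrt{n\eta}}.
\]
\end{theorem}

We measure arithmetic structure directly through $\varphi(t)=\E e^{\ii t\zeta}$, in the spirit of \cite{TV,LTV}. Let $\zeta'$ be an independent copy of $\zeta$, and put
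\[
\psi(t)=1-|\varphi(t)|^2=\tfrac12\E\big|1-e^{\ii t(\zeta-\zeta')}\big|^2,\qquad \|x\|_\zeta=\Big(\sum_i\psi(x_i)\Big)^{1/2}.
\]
By Minkowski's inequality, $\|\cdot\|_\zeta$ satisfies the triangle inequality. Since $\psi(t)\le t^2$ and $\psi(t)/t^2\to1$ as $t\to0$, there is $t_0>0$ such that
\begin{equation}\label{eq:norm}
\|x\|_\zeta\le\|x\|\ \text{ for all }x,\qquad \|x\|_\zeta\ge\tfrac12\|x\|\ \text{ if }\|x\|_\infty\le t_0 .
\end{equation}
Let $\xi$ be the product of $\zeta-\zeta'$ and an independent Bernoulli$(1/2)$ variable. It is subgaussian with mean $0$ and variance $1$, and
\begin{equation}\label{eq:lazy}
|\varphi(t)|\le\tfrac12\big(1+|\varphi(t)|^2\big)=\E e^{\ii t\xi}\le e^{-\psi(t)/2}.
\end{equation}

\section{Two quasi-randomness conditions}\label{sec:quasi}

The first condition says that linear combinations of resolvents produce no arithmetic structure, up to exponentially large scales.

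\begin{proposition}\label{prop:arith}
Fix $D\ge1$. There are $\gamma,c_0\in(0,1)$, depending only on $D$ and the law of $\zeta$, with the following property. Fix a set $J\subset[n]$ with $|J|\le\gamma n$, a vector $y\in\R^n$ supported in $J$, and a monic real polynomial $p$ of degree $D$ whose zeros are non-real and have modulus at most $3$. Let
\[
U=\{q(H)p(H)^{-1}y:\ q\in\R[x],\ \deg q<D\}.
\]
Then with probability at least $1-Ce^{-cn}$,
\[
\|u_{J^c}\|_\zeta\ge c_0\min(\|u\|,\sqrt n)\qquad\text{for all }u\in U\text{ with }\|u\|\le e^{c_0n}.
\]
\end{proposition}

The second is a weak form of the no-gaps delocalization theorem of Rudelson and Vershynin \cite{RV16}. It will follow from the same first moment bound.

\begin{proposition}\label{prop:nogaps}
For every $\nu>0$ there is $\tau>0$ such that, with probability at least $1-Ce^{-cn}$, every unit eigenvector of $H$ has fewer than $\nu n$ coordinates of absolute value at most $\tau n^{-1/2}$.
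\end{proposition}

Both are proved in Section \ref{sec:verify}, after the preparations below.

\subsection{Counting eigenvalues}

\begin{lemma}\label{lem:count}
If $I\subset[-2+\kappa,2-\kappa]$ is an interval of length $L/n$, then
\[
\P(N_I<cL)\le C\exp\big(-c\sqrt L-cL^2/n\big).
\]
\end{lemma}

\begin{proof}
We may assume that $L$ exceeds a large constant. Apply Theorem \ref{thm:local} with a fixed $\delta\le\rho_{sc}(2-\kappa)/2$, to $I$ or to a subinterval of comparable length. This gives $\P(N_I<c'L)\le Ce^{-c\sqrt L}$ for some constant $c'>0$, and in particular $\E N_I\ge c'L/2$. By interlacing, changing one of the $n$ independent vectors $(H_{ij})_{j\ge i}$ changes $N_I$ by at most $2$. The bounded differences inequality therefore gives $\P(N_I<c'L/4)\le e^{-cL^2/n}$. Take the geometric mean of the two bounds.
\end{proof}

\subsection{Excluding compressible vectors}
The next lemma plays the role of the incompressibility lemma of \cite[Section 2]{Han25}, which concerns polynomials of degree two.

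\begin{lemma}\label{lem:krylov}
Fix $D\ge1$. There are $\gamma\in(0,1/4)$, $\rho>0$ and an event $\mathcal E$ of probability at least $1-Ce^{-cn}$ on which $\|H\|\le K_0$ and
\begin{equation}\label{eq:krylov}
\Big\|\sum_{k=0}^DH^kx_k\Big\|\ge\rho\|x_D\|
\end{equation}
whenever $x_0,\dots,x_D\in\R^n$ are supported in a common set of size at most $2\gamma n$.
\end{lemma}

\begin{proof}
Fix $D$ disjoint closed intervals of positive length in $[-1,1]$. By Lemma \ref{lem:count}, there are a constant $c'>0$ and an event $\mathcal G$ of probability $1-Ce^{-cn}$ on which $\|H\|\le K_0$ and each interval contains at least $2c'n$ eigenvalues of $H$. We take $\gamma\le c'/4$; the constants below do not depend on $\gamma$.

Fix $S$ with $|S|=\lfloor2\gamma n\rfloor$, and put $T=S^c$, $H'=H_{T\times T}$ and $F=(A_n)_{T\times S}$. Then $(Hv)_T=H'v_T+n^{-1/2}Fv_S$ for every $v$. Applying this identity at each step of Horner's scheme shows that, for $x_k$ supported in $S$,
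\[
\Big(\sum_{k=0}^DH^kx_k\Big)_T=n^{-1/2}\,\Phi_w(F),\qquad\text{where }\ \Phi_w(F)=\sum_{k=0}^{D-1}(H')^kFw_k,
\]
for some $w=(w_0,\dots,w_{D-1})\in(\R^S)^D$ with $w_{D-1}=x_D$. It is thus enough to show that $\|\Phi_w(F)\|\ge\rho\sqrt n$ for all $S$ and all unit vectors $w$.

On $\mathcal G$ we have $\|H'\|\le K_0$, and by interlacing each of our intervals contains at least $c'n$ eigenvalues of $H'$. Condition on any $H'$ with these two properties; the entries of $F$ remain i.i.d. Fix a unit vector $w$ and write $w(t)=\sum_kt^kw_k$. Diagonalizing $H'$ shows that the singular values of the linear map $\Phi_w:\R^{T\times S}\to\R^T$ are the numbers $\|w(\omega)\|$, where $\omega$ runs over the eigenvalues of $H'$. They are all at most $C$. Moreover $\|w(t)\|\ge c$ throughout at least one of the $D$ intervals, since otherwise Lagrange interpolation at one point from each interval would give $\|w\|<1$. Hence $\|\Phi_w\|_{\HS}^2\ge cn$, and \eqref{eq:HW} yields a constant $\rho>0$ with
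\[
\P\big(\|\Phi_w(F)\|\le2\rho\sqrt n\ \big|\ H'\big)\le2e^{-cn}.
\]
On $\mathcal G$ the linear map $w\mapsto\Phi_w(F)$ has norm at most $C\sqrt n$, so it suffices to consider $w$ in a $(\rho/C)$-net of the unit sphere. The union bound over $S$ and the net costs a factor $\binom n{|S|}C^{D|S|}$, which is at most $e^{cn/2}$ when $\gamma$ is small.
\end{proof}

\subsection{Choosing three blocks}
From now on $\gamma$ and $\mathcal E$ are those of Lemma \ref{lem:krylov}.

\begin{lemma}\label{lem:blocks}
There is a constant $a\in(0,1)$ such that the following holds on $\mathcal E$. Let $y$ be supported in a set $J$ with $|J|\le\gamma n$, and let $p$ be a monic real polynomial of degree $D$ with zeros of modulus at most $K_0$. Let $V\in\R^{n\times D}$ have orthonormal columns. Suppose that each $u$ in the range of $V$ satisfies $p(H)u=q(H)y$ for some real polynomial $q$ of degree less than $D$. Then there are disjoint sets $B_1,B_2,B_3\subset J^c$ such that each $B\in\{B_1,B_2,B_3\}$ satisfies $n/50\le|B|\le n/12$ and
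\begin{equation}\label{eq:low}
\|V_B\theta\|_\zeta\ge a\|\theta\|\qquad\text{for all }\theta\in\R^D\text{ with }\|\theta\|\le a\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the set of $i\notin J$ with $\|V_i\|^2\le D/(\gamma n)$. Since $\sum_i\|V_i\|^2=D$, the set $S=Q^c\supset J$ has at most $2\gamma n$ elements. For $u=V\theta$ we have $p(H)u_Q=q(H)y-p(H)u_S$. The right side is a sum as in \eqref{eq:krylov} with $x_D=-u_S$, so $\rho\|u_S\|\le(2K_0)^D\|u_Q\|$. Hence $\|V_Q\theta\|\ge c\|\theta\|$ for all $\theta$.

Colour the elements of $Q$ independently and uniformly with $20$ colours. For each colour class $B$ we have $\E|B|\in[n/40,n/20]$, $\operatorname{Var}|B|\le n$, and
\[
\E\big\|V_B^TV_B-\tfrac1{20}V_Q^TV_Q\big\|_{\HS}^2\le\sum_{i\in Q}\|V_i\|^4\le C/n .
\]
By Chebyshev's inequality, some colouring has three classes $B$ of the required size with $\|V_B\theta\|\ge c\|\theta\|$ for all $\theta$. If $\|\theta\|\le t_0\sqrt{\gamma n/D}$ then $\|V_B\theta\|_\infty\le t_0$, and \eqref{eq:low} follows from \eqref{eq:norm}.
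\end{proof}

\section{Verifying the quasi-randomness conditions}\label{sec:verify}

Fix a set $S\subset[n]$ of size $m\le n/3$ containing three disjoint blocks $B_1,B_2,B_3$, and put $T=S^c$. Let $\alpha\in(0,1)$ be a small parameter. \emph{In this section the constants $C,c$ do not depend on $\alpha$ or on the scale $\eps$}, although the required size of $n$ may depend on $\alpha$.

We say that a matrix $V$ with $D$ columns, with rows indexed by $[n]$ or by $S$, is \emph{$\eps$-regular} if
\begin{equation}\label{eq:reg}
\|V_B\theta\|_\zeta+\eps\|\theta\|\ge\min(a\|\theta\|,\alpha\sqrt n)\qquad\text{for all }\theta\in\R^D,\ B\in\{B_1,B_2,B_3\}.
\end{equation}
Every matrix is $1$-regular. By \eqref{eq:norm}, if $V$ is $\eps$-regular and $\|V'-V\|\le\eps$, then $V'$ is $2\eps$-regular. We work at scales
\[
\eps_0:=\exp\big(-\alpha^2n/(20D)\big)\le\eps\le1 .
\]
For a vector or matrix $x$ we write
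\begin{equation}\label{eq:g}
g(x)=\exp\big(-\|x\|_{\HS}^2/(2\eps^2)\big)=\E_\Theta\, e^{\ii\langle\Theta,x\rangle},
\end{equation}
where $\Theta$ has the shape of $x$ and i.i.d.\ $N(0,\eps^{-2})$ entries.

\subsection{A conditioned small ball estimate}
The following lemma is our substitute for the negative correlation theorems of \cite{CJMS24,CJMS25,Han25}.

\begin{lemma}\label{lem:three}
There is $c_*>0$, depending only on the law of $\zeta$, such that the following holds. Let $W\in\R^{S\times D}$ be $2\eps$-regular, and let $h\in\R^S$ have i.i.d.\ coordinates distributed as $\xi$. For every orthogonal projection $P$ of $\R^S$ of rank $k\ge0$,
\[
\E\big[g(W^Th)\,\one\{\|Ph\|\le\sqrt k/5\}\big]\le C\eps^De^{-c_*k}.
\]
In particular, taking $k=0$, we have $\E g(W^Th)\le C\eps^D$.
\end{lemma}

\begin{proof}
Let $B$ be any of the three blocks. By regularity and Cauchy--Schwarz,
\[
\|W_B\theta\|_\zeta^2+\eps^2\|\theta\|^2\ge\tfrac15\min(a^2\|\theta\|^2,\alpha^2n).
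\]
So \eqref{eq:g} and \eqref{eq:lazy} give
\begin{equation}\label{eq:oneblock}
\begin{aligned}
\E\big[g(W^Th)\,\big|\,h_{S\setminus B}\big]
&\le\eps^D\int_{\R^D}\exp\Big(-\tfrac12\|W_B\theta\|_\zeta^2-\tfrac12\eps^2\|\theta\|^2\Big)d\theta\\
&\le\eps^D\int_{\R^D}\big(e^{-a^2\|\theta\|^2/20}+e^{-\alpha^2n/20}\big)e^{-\eps^2\|\theta\|^2/4}\,d\theta\\
&\le C\eps^D+C\eps_0^D\le C\eps^D .
\end{aligned}
\end{equation}
Since $\sum_{i\in S}\|Pe_i\|^2=k$, one of the blocks, say $B_1$, has $\sum_{i\in B_1}\|Pe_i\|^2\le k/3$. If $\|Ph\|\le\sqrt k/5$, then one of the events
\[
\mathcal A_1=\{\|Ph_{S\setminus B_1}\|\le0.8\sqrt k\},\qquad\mathcal A_2=\{\|Ph_{B_1}\|\ge0.6\sqrt k\}
\]
occurs. As $\sqrt{2/3}>0.81$ and $\sqrt{1/3}<0.59$, each of them has probability at most $2e^{-c_*k}$ by \eqref{eq:HW}. The event $\mathcal A_1$ is determined by $h_{S\setminus B_1}$, and $\mathcal A_2$ is determined by $h_{S\setminus B_2}$. Apply \eqref{eq:oneblock} with $B=B_1$ on the first event and with $B=B_2$ on the second.
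\end{proof}

We assume from now on that $\alpha^2\le c_*$.

\begin{lemma}\label{lem:det}
Let $W\in\R^{S\times D}$ be $2\eps$-regular, and let $M\in\R^{T\times S}$ have i.i.d.\ entries distributed as $\xi$. Then
\[
\E\Big[g(MW)\det\Big(\Id+\frac{MM^T}{n\eps^2}\Big)^{-D/2}\Big]\le C^n\eps^{Dn}.
\]
\end{lemma}

\begin{proof}
Expose the rows $h_j$, $j\in T$, of $M$ one at a time, and note that $g(MW)=\prod_jg(W^Th_j)$. Let $P_j$ be the projection onto the orthogonal complement of the previously accepted rows. We \emph{accept} $h_j$ if $\|P_jh_j\|>\frac15\sqrt{\operatorname{rank}P_j}$. Each acceptance lowers the rank by one, so at most $m$ rows are accepted.

Fix $\Sigma\subset T$ of size $m-k$, where $0\le k\le m$, and let $\mathcal A_\Sigma$ be the event that the accepted rows are exactly those in $\Sigma$. On this event every $P_j$ has rank at least $k$, and at least $|T|-m\ge n/3$ rows are rejected. Applying Lemma \ref{lem:three} to each row, conditionally on the earlier rows, gives
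\[
\E\big[g(MW)\one_{\mathcal A_\Sigma}\big]\le C^n\eps^{D|T|}e^{-c_*kn/3}.
\]
For a positive semidefinite matrix $G$, the determinant $\det(\Id+G)$ is the sum of the principal minors of $G$, which are all nonnegative. The Gram determinant of the accepted rows is $\prod_{j\in\Sigma}\|P_jh_j\|^2$. Hence on $\mathcal A_\Sigma$,
\[
\det\Big(\Id+\frac{MM^T}{n\eps^2}\Big)\ge\prod_{s=k+1}^m\frac s{25n\eps^2}\ge\frac{(m-k)!}{(25n\eps^2)^{m-k}}\ge(25e)^{-n}\eps^{-2(m-k)},
\]
where we used $n^s/s!\le e^n$. The contribution of $\mathcal A_\Sigma$ to the expectation is therefore at most
\[
C^n\eps^{Dn}\big(\eps^{-D}e^{-c_*n/3}\big)^k\le C^n\eps^{Dn},
\]
because $\eps^{-D}\le e^{\alpha^2n/20}$. Sum over the at most $2^n$ sets $\Sigma$.
\end{proof}

\subsection{The first moment bound}
Let $\mu$ denote the law of a matrix with i.i.d.\ $N(0,1/n)$ entries, whose size will be clear from the context, and put $K=2K_0/a$. The next proposition says that a regular solution of an eigenvector-type equation is unlikely to lie well inside a set of small Gaussian measure.

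\begin{proposition}\label{prop:first}
Fix $y\in\R^n$ with $\|y\|\le1$ and a closed set $\mathcal W\subset\R^{S\times D}$. Let $\mathcal F$ be the event that $\|H\|\le K_0$ and there is $V\in\R^{n\times D}$ with orthonormal columns such that
\begin{enumerate}
\item[(i)] $HV=V\Lambda+y\beta^T$ for some $\Lambda\in\R^{D\times D}$ and $\beta\in\R^D$ with $\|\Lambda\|,\|\beta\|\le K$;
\item[(ii)] $V$ is $\eps$-regular;
\item[(iii)] $V'_S\in\mathcal W$ whenever $\|V'-V\|_{\HS}\le\eps$.
\end{enumerate}
Then $\P(\mathcal F)\le C^n\mu(\mathcal W)$.
\end{proposition}

\begin{proof}
Let $\mathcal W'$ be the set of $2\eps$-regular elements of $\mathcal W$. Let $\mathcal N$ be an $\eps$-net of the pairs $(\Lambda,\beta)$ allowed in (i), of size at most $(C/\eps)^{D^2+D}\le C^n$.

Suppose that $\mathcal F$ holds, and choose $(\Lambda',\beta')\in\mathcal N$ within $\eps$ of $(\Lambda,\beta)$. Every $V'$ with $\|V'-V\|_{\HS}\le\eps$ satisfies
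\[
V'_S\in\mathcal W',\qquad\|HV'-V'\Lambda'-y\beta'^T\|_{\HS}\le C\eps .
\]
These $V'$ form a set of $\mu$-measure at least $c^n\eps^{Dn}$. Indeed, the set contains a cube of side $\eps/\sqrt{Dn}$ on which the density of $\mu$ is at least $(n/2\pi)^{Dn/2}e^{-2Dn}$. Writing $b=\sqrt n\,(V'\Lambda'+y\beta'^T)$, we also have $g(A_nV'-b)\ge e^{-Cn}$ on this set. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\P(\mathcal F)\le C^n\eps^{-Dn}\sum_{(\Lambda',\beta')\in\mathcal N}\int\one\{V'_S\in\mathcal W'\}\ \E\, g(A_nV'-b)\,d\mu(V').
\end{equation}

For $j\in T$ and $i\in S$, the coefficient of $(A_n)_{ji}$ in $\langle\Theta,A_nV'\rangle$ is $\langle\Theta_j,V'_i\rangle+\langle\Theta_i,V'_j\rangle$. We use \eqref{eq:g}, bound the characteristic functions of all other entries by $1$, and apply \eqref{eq:lazy}. With $M$ as in Lemma \ref{lem:det}, this gives
\begin{align*}
\E\, g(A_nV'-b)&\le\E_\Theta\prod_{j\in T,\,i\in S}\big|\varphi\big(\langle\Theta_j,V'_i\rangle+\langle\Theta_i,V'_j\rangle\big)\big|\\
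&\le\E_\Theta\E_M\,e^{\ii\langle\Theta_T,MV'_S\rangle+\ii\langle\Theta_S,M^TV'_T\rangle}
=\E_M\big[g(MV'_S)\,g(M^TV'_T)\big].
\end{align*}
The integral over $V'_T$ is Gaussian:
\[
\int g(M^TV'_T)\,d\mu(V'_T)=\det\Big(\Id+\frac{MM^T}{n\eps^2}\Big)^{-D/2}.
\]
By Lemma \ref{lem:det}, each integral in \eqref{eq:fubini} is thus at most $C^n\eps^{Dn}\mu(\mathcal W')$.
\end{proof}

\subsection{Proofs of the two conditions}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
We may assume that $\|y\|=1$, and we work on $\mathcal E$. If $q\ne0$ has degree $k<D$, then $H^{D-k}q(H)y\ne0$ by \eqref{eq:krylov}. So $\dim U=D$. Let the columns of $V$ form an orthonormal basis of $U$, and let $B_1,B_2,B_3\subset J^c$ be given by Lemma \ref{lem:blocks}.

Dividing $xq(x)$ by $p(x)$ shows that $HU\subset U+\R y$, that is, $HV=V\Lambda+y\beta^T$ for some $\Lambda,\beta$. As $y$ vanishes on $B_1$, we have $(HV)_{B_1}=V_{B_1}\Lambda$. By \eqref{eq:low}, \eqref{eq:norm} and homogeneity, $\|V_{B_1}\theta\|\ge a\|\theta\|$ for all $\theta$. Hence $\|\Lambda\|\le K_0/a$, and then $\|\beta\|\le K$. So $V$ satisfies condition (i) of Proposition \ref{prop:first}.

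Suppose that $V$ is not $\eps_0$-regular. Since it is $1$-regular, there is a power of two $\eps\in[\eps_0,1]$ such that $V$ is $\eps$-regular but not $\eps/2$-regular. Thus for some block $B$ and some $\theta$,
\[
\|V_B\theta\|_\zeta+\tfrac12\eps\|\theta\|<\min(a\|\theta\|,\alpha\sqrt n).
\]
This forces $\|\theta\|<2\sqrt n/\eps_0$ and, by \eqref{eq:low}, $\|\theta\|>a\sqrt n$. Let $\theta'\in\mathbb Z^D$ be a lattice point nearest to $\theta$, so that $a\sqrt n/2\le\|\theta'\|\le3\sqrt n/\eps_0$. Whenever $\|V'-V\|_{\HS}\le\eps$,
\[
\|V'_B\theta'\|_\zeta\le\|V_B\theta\|_\zeta+\eps\|\theta\|+2\sqrt D\le3\alpha\sqrt n .
\]
Therefore the event $\mathcal F$ of Proposition \ref{prop:first} occurs with $S=B_1\cup B_2\cup B_3$ and
\[
\mathcal W=\{W:\ \|W_B\theta'\|_\zeta\le3\alpha\sqrt n\}.
\]

We now bound $\mu(\mathcal W)$. Under $\mu$, the coordinates of $W_B\theta'$ are independent copies of a centred Gaussian variable $Z$ with standard deviation at least $a/2$. By \eqref{eq:norm} and the triangle inequality, the set $\{t:\psi(t)\le s^2\}$ meets each interval of length $t_0$ in a set of diameter at most $4s$. Hence $\P(\psi(Z)\le s^2)\le Cs$. If $W\in\mathcal W$, then since $|B|\ge n/50$, at least $n/100$ coordinates of $W_B\theta'$ satisfy $\psi\le(30\alpha)^2$. So $\mu(\mathcal W)\le2^n(C\alpha)^{n/100}$.

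There are at most $C^n$ choices for $(B_1,B_2,B_3,B,\eps,\theta')$. The probability that $\mathcal E$ holds and $V$ is not $\eps_0$-regular is therefore at most $C^n\alpha^{n/100}$. We fix $\alpha$ so small that this is at most $e^{-n}$.

Finally, if $V$ is $\eps_0$-regular and $u=V\theta$ has $\|u\|\le1/\eps_0$, then for large $n$,
\[
\|u_{J^c}\|_\zeta\ge\|V_{B_1}\theta\|_\zeta\ge\min(a\|u\|,\alpha\sqrt n)-\eps_0\|u\|\ge\tfrac12\min(a\|u\|,\alpha\sqrt n).
\]
This proves the proposition with $c_0=\min(a/2,\alpha^2/(20D))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nogaps}]
We may assume that $\nu\le1/13$. Take $D=1$, $y=0$, $\eps=\tau$ and $\alpha=a\tau$, where $\tau$ is a small constant. Suppose that $\mathcal E$ holds, and that a unit eigenvector $V$ with eigenvalue $\omega$ has $|V_i|\le\tau n^{-1/2}$ on a set $Q$ of size $\lceil\nu n\rceil$. Lemma \ref{lem:blocks}, with $p(x)=x-\omega$ and $J=\emptyset$, provides three blocks. The vector $V$ is $\tau$-regular: for $|\theta|\le a\sqrt n$ use \eqref{eq:low}, and for larger $|\theta|$ use $\tau|\theta|\ge\alpha\sqrt n$.

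Hence $\mathcal F$ occurs with $S=B_1\cup B_2\cup B_3\cup Q$, a set of size at most $n/3$, and with $\mathcal W=\{W:\|W_Q\|\le2\tau\}$. By Markov's inequality,
\[
\mu(\mathcal W)\le e^{2n}\int e^{-n\|W_Q\|^2/(2\tau^2)}\,d\mu(W)=e^{2n}(1+\tau^{-2})^{-|Q|/2}\le e^{2n}\tau^{\nu n}.
\]
Summing over the at most $8^n$ choices of $(B_1,B_2,B_3,Q)$ gives probability at most $C^n\tau^{\nu n}$, which is at most $e^{-n}$ for small $\tau$.
\end{proof}

\section{From singular values to quadratic forms}\label{sec:reduce}

We prove the theorem for $A_{n+1}$, keeping the notation $H=n^{-1/2}A_n$ for its normalized upper left minor. Let $X\in\R^n$ be the last column of $A_{n+1}$ with the diagonal entry removed. It is independent of $H$. Given $\lambda_l\in\R$ and $\delta_l>0$, set $E_l=\lambda_l/\sqrt n$ and $z_l=E_l+\ii\delta_l/n$. For $\theta\in\R^d$ and $x\in\R$, define
\[
f_\theta(x)=\frac1n\sum_{l=1}^d\theta_l\operatorname{Re}\frac1{x-z_l},\qquad\phi(\theta)=\E_X\,e^{\ii\langle f_\theta(H)X,X\rangle}.
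\]
Note that $f_\theta=q/p$, where $p(x)=\prod_l(x-z_l)(x-\bar z_l)$ and $q$ is a real polynomial of degree less than $2d$.

\begin{lemma}\label{lem:reduce}
With $\Omega=\{\theta\in\R^d:|\theta_l|\le1/\delta_l\text{ for all }l\}$, we have
\[
\P\big(\sigma_{\min}(A_{n+1}-\lambda_l)\le\delta_ln^{-1/2}\text{ for all }l\big)\le C\delta_1\cdots\delta_d\int_\Omega\E_H|\phi(\theta)|\,d\theta+Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $G(z)=(n^{-1/2}A_{n+1}-z)^{-1}$. On the event in question, for each $l$ the matrix $n^{-1/2}A_{n+1}$ has a unit eigenvector $u_l$ with eigenvalue within $\delta_l/n$ of $E_l$. By the spectral theorem,
\[
\operatorname{Im}G_{jj}(z_l)\ge\frac{n\,u_l(j)^2}{2\delta_l}\qquad\text{for every }j.
\]
Apply Proposition \ref{prop:nogaps} to $A_{n+1}$ with $\nu=1/(2d)$. Outside an event of probability $Ce^{-cn}$, at least half of the indices $j$ satisfy $u_l(j)^2\ge\tau^2/(2n)$ for all $l$. For these $j$ we have $|G_{jj}(z_l)|^{-1}\le4\delta_l/\tau^2$ for all $l$. By Markov's inequality and the symmetry of the indices, the probability in the lemma is at most
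\begin{equation}\label{eq:corner}
2\,\P\big(|G_{n+1,n+1}(z_l)|^{-1}\le4\delta_l/\tau^2\text{ for all }l\big)+Ce^{-cn}.
\end{equation}
The Schur complement formula gives
\[
\frac1{G_{n+1,n+1}(z_l)}=n^{-1/2}(A_{n+1})_{n+1,n+1}-z_l-\frac1nX^T(H-z_l)^{-1}X .
\]
Condition on the corner entry and take real parts. The event in \eqref{eq:corner} then confines the variables $Z_l=n^{-1}\operatorname{Re}X^T(H-z_l)^{-1}X$ to a fixed box with sides $8\delta_l/\tau^2$. Cover this box by a bounded number of boxes with sides $2\delta_l$ and apply \eqref{eq:esseen}, noting that $\langle\theta,Z\rangle=\langle f_\theta(H)X,X\rangle$.
\end{proof}

\section{Decoupling and completion of the proof}\label{sec:finish}

In the next two lemmas we put $r=\Delta/(8d)$ and assume that
\begin{equation}\label{eq:standing}
|E_l|\le2-\kappa,\qquad|E_l-E_{l'}|\ge\Delta/n\ \ (l\ne l'),\qquad0<\delta_l\le r .
\end{equation}

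\subsection{Separating the locations}
The separation of the locations is used only in the following deterministic fact.

\begin{lemma}\label{lem:window}
For every $\theta\ne0$ and $L\ge1$ there are an index $l$ and an interval $I\subset[E_l,E_l+8dL/n]$ of length $L/n$ on which $|f_\theta|\ge c\|\theta\|L^{-4d}$.
\end{lemma}

\begin{proof}
Say $|\theta_1|$ is the largest of the $|\theta_l|$, and let $x_0=E_1+r/n$. Then
\[
|f_\theta(x_0)|\ge|\theta_1|\Big(\frac r{r^2+\delta_1^2}-\frac{d-1}{\Delta-r}\Big)\ge|\theta_1|\Big(\frac{4d}\Delta-\frac{2d}\Delta\Big)\ge\|\theta\| .
\]
Consider the $2d$ intervals $x_0+[4jL/n,(4j+1)L/n]$, $0\le j<2d$, which are at mutual distance at least $3/n$. The numerator $q$ has fewer than $2d$ complex zeros, so one of these intervals, $I$, is at distance at least $1/n$ from all of them.

Let $x\in I$, so that $|x-x_0|\le8dL/n$. Every zero $w$ of $q$ satisfies $|x_0-w|\le(1+8dL)|x-w|$. Every zero $w$ of $p$ satisfies $|x_0-w|\ge r/n$, and hence $|x-w|\le(1+8dL/r)|x_0-w|$. Factoring $q$ and $p$ gives $|f_\theta(x)|\ge cL^{-4d}|f_\theta(x_0)|$.
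\end{proof}

\subsection{Decay of the characteristic function}
Let $\gamma,c_0$ be the constants of Proposition \ref{prop:arith} for $D=2d$.

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:standing}, and that $\delta_l\ge e^{-c_0n/3}$ for all $l$. Then for all $\theta\in\Omega$,
\[
\E_H|\phi(\theta)|^2\le C\exp\big(-c\|\theta\|^{1/(8d)}\big)+Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\theta\|\ge1$. Let $X'$ be an independent copy of $X$. For $J\subset[n]$, put $Y=(X-X')_J$ and $u=2f_\theta(H)Y$. By Cauchy--Schwarz in $X_{J^c}$ and then \eqref{eq:lazy},
\begin{equation}\label{eq:decouple}
\begin{aligned}
|\phi(\theta)|^2&\le\E_{X_{J^c}}\big|\E_{X_J}e^{\ii\langle f_\theta(H)X,X\rangle}\big|^2\\
&\le\E_Y\big|\E_{X_{J^c}}e^{\ii\langle u_{J^c},X_{J^c}\rangle}\big|\le\E_Y\exp\big(-\tfrac12\|u_{J^c}\|_\zeta^2\big).
\end{aligned}
\end{equation}
As in \cite{CJMS24}, we average this over a random set $J$, which here contains each index independently with probability $\gamma/2$. Then $Y$ is independent of $H$ and has i.i.d.\ centred subgaussian coordinates of variance $\gamma$.

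With probability $1-Ce^{-cn}$ we have $|J|\le\gamma n$ and $\|Y\|\le n$. Since $\|f_\theta(H)\|\le\sum_l|\theta_l|/\delta_l\le de^{2c_0n/3}$, we then also have $\|u\|\le e^{c_0n}$. Conditioning on $(J,Y)$ and applying Proposition \ref{prop:arith} with $y=2Y$, we deduce from \eqref{eq:decouple} that
\begin{equation}\label{eq:afterarith}
\E_H|\phi(\theta)|^2\le\E\exp\big(-c\min(\|u\|^2,n)\big)+Ce^{-cn}.
\end{equation}

Now apply Lemma \ref{lem:window} with
\[
L=\min\big(\|\theta\|^{1/(4d)},\ \kappa n/(16d)\big).
\]
We obtain a deterministic interval $I\subset[-2+\kappa/2,2-\kappa/2]$ of length $L/n$ on which $|f_\theta|\ge c$. If $P$ is the spectral projection of $H$ for $I$, then $\|u\|\ge c\|PY\|$. By Lemma \ref{lem:count}, the rank of $P$ is at least $cL$ except with probability $C\exp(-c\sqrt L-cL^2/n)$. Given such an $H$, inequality \eqref{eq:HW} shows that $\|PY\|^2\ge cL$ except with probability $2e^{-cL}$. Since $1\le L\le n$, the right side of \eqref{eq:afterarith} is at most
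\[
C\exp\big(-c\sqrt L-cL^2/n\big)+Ce^{-cn}.
\]
For either of the two possible values of $L$, this gives the claim.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:main} for $A_{n+1}$. After $\kappa$ and $\Delta$ are halved, the points $E_l=\lambda_l/\sqrt n$ satisfy the first two conditions in \eqref{eq:standing}.

If some $\delta_l>r$, we drop the $l$-th condition and use induction on $d$, the case $d=0$ being trivial. This costs a factor $1/r$ in $C$. So assume that all $\delta_l\le r$. Raising any $\delta_l<e^{-c_0n/3}$ to $e^{-c_0n/3}$ enlarges the event, and increases $\delta_1\cdots\delta_d$ by at most $e^{-c_0n/3}$. We may therefore also assume that all $\delta_l\ge e^{-c_0n/3}$.

By Lemma \ref{lem:reduce}, Cauchy--Schwarz and Lemma \ref{lem:decay}, the probability in \eqref{eq:main} is at most
\[
C\delta_1\cdots\delta_d\int_\Omega\Big(e^{-c\|\theta\|^{1/(8d)}}+e^{-cn}\Big)d\theta+Ce^{-cn}\le C\delta_1\cdots\delta_d+Ce^{-cn},
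\]
since $\Omega$ has volume $2^d/(\delta_1\cdots\delta_d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vu}]
Let $c$ be the constant of Theorem \ref{thm:main} for $d=2$. We may assume that $e^{-cn/2}\le\eps\le1$. Take an $\eps n^{-3/2}$-net of $[\Delta n^{-1/2},(2-\kappa)\sqrt n]$ with at most $3n^2/\eps$ points. If $x,x'$ exist, then for some $\lambda$ in the net both $\lambda$ and $-\lambda$ are within $2\eps n^{-3/2}$ of the spectrum. Theorem \ref{thm:main} with $\delta_1=\delta_2=2\eps/n$ and a union bound give probability at most $C\eps+6n^2e^{-cn/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJMS24} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{The least singular value of a random symmetric matrix}, Forum Math. Pi \textbf{12} (2024), e3.

\bibitem{CJMS25} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{The singularity probability of a random symmetric matrix is exponentially small}, J. Amer. Math. Soc. \textbf{38} (2025), 179--224.

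\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

\bibitem{Erd} L. Erd\H os, \emph{Universality of Wigner random matrices: a survey of recent results}, Russian Math. Surveys \textbf{66} (2011), 507--626.

\bibitem{ESY} L. Erd\H os, B. Schlein and H.-T. Yau, \emph{Wegner estimate and level repulsion for Wigner random matrices}, Int. Math. Res. Not. (2010), 436--479.

\bibitem{Ess} C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 210--216.

\bibitem{Han24} Y. Han, \emph{Small ball probability for multiple singular values of symmetric random matrices}, arXiv:2405.04999.

\bibitem{Han25} Y. Han, \emph{Repeated singular values of a random symmetric matrix and decoupled singular value estimates}, arXiv:2504.15992.

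\bibitem{LYY} H. Liang, K. Yu and T. Yu, \emph{Exponential singularity and rank bounds for random symmetric matrices}, arXiv:2610.39424.

\bibitem{LTV} G. Livshyts, K. Tikhomirov and R. Vershynin, \emph{The smallest singular value of inhomogeneous square random matrices}, Ann. Probab. \textbf{49} (2021), 1286--1309.

\bibitem{OAI} OpenAI, \emph{The sharp exponential rate of singularity for symmetric Bernoulli matrices}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{RV08} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. \textbf{218} (2008), 600--633.

\bibitem{RV13} M. Rudelson and R. Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013), no. 82.

\bibitem{RV16} M. Rudelson and R. Vershynin, \emph{No-gaps delocalization for general random matrices}, Geom. Funct. Anal. \textbf{26} (2016), 1716--1776.

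\bibitem{TV} T. Tao and V. Vu, \emph{Random matrices: the circular law}, Commun. Contemp. Math. \textbf{10} (2008), 261--307.

\bibitem{Tik} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. \textbf{191} (2020), 593--634.

\bibitem{Ver14} R. Vershynin, \emph{Invertibility of symmetric random matrices}, Random Structures Algorithms \textbf{44} (2014), 135--182.

\bibitem{Ver18} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Vu} V. Vu, \emph{Recent progress in combinatorial random matrix theory}, Probab. Surv. \textbf{18} (2021), 179--200.

\end{thebibliography}

\end{document}
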